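\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\h}{\mathbb{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bg}{\partial\Gamma}
\newcommand{\bw}{\partial W}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Int}{Int}

\title{A Short Proof of the Combinatorial Loewner Property\\ on Boundaries of Right-Angled Hyperbolic Buildings}
\author{Claude}
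\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of A.~Clais. It states that a thick right-angled hyperbolic building of constant thickness has a boundary with the combinatorial Loewner property, provided that the quotient of a chamber by its symmetries is a simplex. The main examples are modelled on the dodecahedron in $\h^3$ and on the $120$-cell in $\h^4$. We check a criterion of M.~Bourdon and B.~Kleiner through a chain of four elementary inequalities. The argument needs no analysis of parabolic limit sets and no structure theory for the automorphism group of the building.
\end{abstract}

\section{Introduction}

\subsection{Starting point}

J.~Heinonen and P.~Koskela \cite{HK} showed that much of quasiconformal analysis extends to \emph{Loewner spaces}, where any two continua are joined by a curve family of large modulus. On the boundary of a hyperbolic space this structure can force rigidity, as M.~Bourdon and H.~Pajot proved for right-angled Fuchsian buildings \cite{BP}.

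Few group boundaries are known to be Loewner. The \emph{combinatorial Loewner property} (CLP) of \cite{Kle,BK} is a discrete substitute that does not require an optimal metric. For self-similar spaces it is strictly weaker than the existence of a Loewner metric in the conformal gauge \cite{AE}. M.~Bourdon and B.~Kleiner \cite{BK} gave a general criterion for the CLP and applied it to several Coxeter groups. A.~Clais \cite{Cla} then applied it to buildings of dimension $3$ and $4$.

To use the criterion, one must show that the curves near an arbitrary given curve carry a definite share of the modulus of all large curves. The natural method is to imitate the given curve by gluing translates of a large curve. In a building this fails for curves trapped in a parabolic limit set, such as the boundary of a wall. The proof in \cite{Cla} therefore sorts curves according to these limit sets and estimates each class. It then builds compatible approximations of the building and of an apartment, and compares their moduli by estimating orbits of compact automorphism groups. At the end it applies the modulus estimates of \cite[Section 6]{BK} to a simplex group.

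\subsection{Main result}

We give a direct proof of the main theorem of \cite{Cla}, in its general form.

\begin{theo}[{\cite[Theorem 10.1 and Corollary 10.3]{Cla}}]\label{main}
Let $D\subset\h^d$, $d\geq2$, be a compact right-angled polytope whose quotient by its symmetry group is a simplex. Let $W$ be the reflection group of $D$, and let $\Delta$ be the building of type $W$ and of constant thickness $q\geq3$. Then $\partial\Delta$, with any visual metric, satisfies the CLP. In particular this holds when $D$ is the right-angled dodecahedron in $\h^3$ or the right-angled $120$-cell in $\h^4$.
\end{theo}

The simplification comes from using the symmetries of $D$ \emph{first}. We fold a large curve onto an apartment and turn it there into a curve that meets the boundaries of all the walls of the base chamber. Only then do we lift it back, to a random apartment. The lifted curve can imitate every curve of $\partial\Delta$, so trapped curves never have to be studied. The only result on modulus that we quote, apart from quasi-Moebius invariance of the CLP, is the general criterion of \cite{BK}, which is also the starting point of \cite{Cla}.

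Several ingredients have earlier sources. Gluing and folding curves by reflections, and the transfer of admissible functions in Lemma~\ref{transfer}, come from \cite{BK}. They were adapted to buildings in \cite[Section 6]{Cla}, of which Proposition~\ref{follow} is the easiest case. The use of the simplex group is due to Clais. So is the comparison with an apartment by pulling back and averaging \cite[Section 8]{Cla}; see also \cite[Corollaire 6.2]{Cla2}. Averages over the apartments through a chamber also appear in \cite{Bou,LN}. Our labellings of walls and our small dials are close to constructions of J.~Dymara and D.~Osajda \cite[Section 4 and Lemma 2.1]{DO}. We prove all these ingredients in the form in which we use them.

\subsection{Organization of the article}

Section~\ref{secmod} recalls the CLP and the criterion, and Section~\ref{secsteps} outlines the proof. Section~\ref{secbuild} derives the geometry we need from the normal form in graph products. Section~\ref{seccurves} contains two constructions of curves, and Section~\ref{seccomp} compares the building with an apartment. The theorem is proved in Section~\ref{secend}.

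\subsection{Terminology and notation}

A \emph{curve} is a continuous map defined on $[0,1]$, often identified with its image. We write $\U_\epsilon(\eta)$ for the family of curves at uniform distance less than $\epsilon$ from $\eta$. If $F$ is a set of maps, then $F\gamma=\bigcup_{g\in F}g\gamma$. The interior and the topological frontier of $B$ are $\Int B$ and $\Fr B$. The symbol $\partial$ always refers to the boundary at infinity or to a limit set. For quantities depending on an exponent $p\geq1$ and a scale $k\geq0$, we write $X\lesssim Y$ if $X\leq C^pY$ with $C$ independent of $p$ and $k$. For standard facts on hyperbolic groups we refer to \cite{GH}.

\section{Combinatorial modulus and the CLP}\label{secmod}

In this section $Z$ is a compact doubling metric space.

\subsection{Definitions and the criterion}

Let $V$ be a finite indexed cover of $Z$. For $\rho:V\to[0,+\infty)$ and a curve $\gamma$, set
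\[
L_\rho(\gamma)=\sum_{v\cap\gamma\neq\emptyset}\rho(v),\qquad M_p(\rho)=\sum_{v\in V}\rho(v)^p .
\]
The function $\rho$ is \emph{admissible} for a curve family $\F$ if $L_\rho\geq1$ on $\F$. The \emph{modulus} $\Mod_p(\F,V)$ is the infimum of $M_p(\rho)$ over the admissible functions. Let $G_k$ be the cover by the $2^{-k}$-balls centred on a maximal $2^{-k}$-separated set.

\begin{defi}[\cite{BK}]
An arcwise connected space $Z$ satisfies the \emph{CLP} if there are $p>1$ and positive increasing functions $\phi,\psi$ on $(0,+\infty)$, with $\lim_{t\to0}\psi(t)=0$, such that the following holds. Let $A,B$ be disjoint continua with $2^{-k}\leq\min\{\diam A,\diam B\}$. Then the family $\F(A,B)$ of curves joining them satisfies
\[
\phi(t)\leq\Mod_p(\F(A,B),G_k)\leq\psi(t),\qquad\text{where } t=\frac{\min\{\diam A,\diam B\}}{\dist(A,B)} .
\]
\end{defi}

The CLP is a quasi-Moebius invariant \cite[Theorem 2.6]{BK}. In \cite{Cla} the upper bound is phrased with annuli. This makes no difference here, since the CLP is deduced there from the same criterion as below.

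\begin{theo}[{\cite[Propositions 3.3 and 4.5]{BK}}]\label{crit}
Let $Z$ be the boundary of a hyperbolic group, with a visual metric coming from a geometric action, and assume that $Z$ is arcwise connected. Let $d_0>0$ be small enough and let $\F_0$ be the family of curves of diameter at least $d_0$. Assume that:
\begin{enumerate}[a)]
\item the sequence $\Mod_1(\F_0,G_k)$ is unbounded;
\item for every non-constant curve $\eta$, every $\epsilon>0$ and every $p_0\geq1$, there is $C$ such that
\[
\Mod_p(\F_0,G_k)\leq C\cdot\Mod_p(\U_\epsilon(\eta),G_k)\quad\text{for all } k\geq0 \text{ and } p\in[1,p_0].
\]
\end{enumerate}
Then $Z$ satisfies the CLP.
\end{theo}

\subsection{Two elementary lemmas}

We call a sequence of covers $\{V_k\}$ \emph{regular} if, for some constant $C$, the members of $V_k$ have diameter at most $C2^{-k}$ and every $2^{-k}$-ball meets at most $C$ of them. By doubling, $\{G_k\}$ is regular.

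\begin{lem}\label{transfer}
Let $\{V_k\}$ and $\{V'_k\}$ be regular, and let $F$ be a finite set of bi-Lipschitz homeomorphisms of $Z$. If $F\gamma$ contains a curve of $\F'$ for every $\gamma\in\F$, then
\[\Mod_p(\F,V_k)\lesssim\Mod_p(\F',V'_k).\]
\end{lem}

\begin{proof}
Consider the triples $(g,v,v')\in F\times V_k\times V_k'$ with $gv\cap v'\neq\emptyset$. By doubling and regularity, each $v$ and each $v'$ occurs in at most $N$ triples, with $N$ independent of $k$. Given $\rho'$ admissible for $\F'$, let $\rho(v)$ be the sum of $\rho'(v')$ over the triples containing $v$. If $\gamma'\subset F\gamma$, then each $v'$ meeting $\gamma'$ occurs in a triple whose $v$ meets $\gamma$. So $L_\rho(\gamma)\geq L_{\rho'}(\gamma')$, and $\rho$ is admissible for $\F$. By convexity, $M_p(\rho)\leq N^pM_p(\rho')$.
\end{proof}

Taking $F=\{\mathrm{id}\}$, we see that any regular covers can be used to check Theorem~\ref{crit}.

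\begin{lem}\label{glue}
Let $R$ be a set of homeomorphisms of $Z$, each of which fixes some point of the curve $\gamma$. Let $F$ be the set of products of at most $L$ elements of $R$, including the identity. Then $F\gamma$ is path connected.
\end{lem}

\begin{proof}
If $r\in R$ fixes $z\in\gamma$, then $gz\in g\gamma\cap gr\gamma$ for every $g$. Argue by induction on $L$.
\end{proof}

\section{Steps in the proof of Theorem \ref{main}}\label{secsteps}

We identify $\partial\Delta$ with the boundary of a graph product $\Gamma$, and the boundary of an apartment with the sphere $\bw$. Write $\Mod_p$ and $\md_p$ for the moduli on scale $k$ in these two spaces. Let $\C$ and $\C^A$ be the families of curves, in $\bg$ and in $\bw$ respectively, that meet the boundary of every wall of the base chamber. Let $\F^A_\delta$ be the family of curves in $\bw$ of diameter at least $\delta$. We will prove, for a suitable $\delta>0$, that
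\begin{equation}\label{chain}
\Mod_p(\F_0)\ \leq\ m_k\md_p(\F^A_\delta)\ \lesssim\ m_k\md_p(\C^A)\ \lesssim\ \Mod_p(\C)\ \lesssim\ \Mod_p(\U_\epsilon(\eta)).
\end{equation}
Here $m_k$ is the number of chambers of $\Delta$ that fold onto one chamber of the apartment, at the depth corresponding to $k$.

The first inequality comes from folding, which keeps large curves large. The second uses the reflections of the simplex. The third comes from lifting to a random apartment. The fourth uses the rotations around the walls of the building.

\section{Right-angled hyperbolic buildings}\label{secbuild}

In this section we describe the folding map, the apartments and the dials in terms of reduced words. The symmetries of $D$ are not used.

\subsection{The graph product}

Let $S$ index the facets of $D$, and let $\bar s\in W$ be the reflection in the facet $s$. Set
\[
\Gamma=\langle\, S\mid s^q=1,\ st=ts\text{ whenever the facets $s$ and $t$ meet}\,\rangle .
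\]
The same presentation with $q=2$ defines $W$. We give $\Gamma$ the word metric $d_c$ for the generators $s^a$, $1\leq a<q$, and write $|x|=d_c(1,x)$. We do the same for $W$.

The Cayley graph of $\Gamma$ is the chamber graph of a building of type $W$ and thickness $q$ \cite[Theorem 5.1]{Dav}. There is only one such building \cite[Proposition 5.1]{HP}, so it is $\Delta$. It is a CAT($-1$) space on which $\Gamma$ acts geometrically (see \cite[Section 1]{DO}). Thus $\Gamma$ is hyperbolic and $\bg$ is quasi-Moebius homeomorphic to $\partial\Delta$. The Cayley graph of $W$ is dual to the tiling of $\h^d$ by the copies $wD$, and $\bw=\partial\h^d$.

Fix $\alpha>0$ so small that both Cayley graphs have visual metrics comparable to $e^{-\alpha(\cdot|\cdot)}$, where $(\cdot|\cdot)$ is the Gromov product based at $1$. We use these metrics from now on. Automorphisms of the graphs act on the boundaries by bi-Lipschitz maps.

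A \emph{wall} is the fixed hyperplane of a reflection of $W$, and its \emph{mirror} is its sphere at infinity. A point $\xi\in\bw$ lies on only finitely many mirrors. Indeed, any finite set of walls asymptotic to $\xi$ meets a common unit ball, and a unit ball meets boundedly many walls.

Let $\Gamma(s)$ be the subgroup generated by the elements of $S$ that commute with $s$, including $s$ itself. Define $W(s)$ likewise. The tiles with a facet in the wall of $\bar s$ are the $wD$ with $w\in W(s)$, so the mirror of $\bar s$ is $\partial W(s)$. The powers of $s$ move each vertex of $\Gamma(s)$ by at most $1$, so they fix $\partial\Gamma(s)$ pointwise.

A \emph{word} is an expression $s_1^{a_1}\cdots s_n^{a_n}$ with \emph{letters} $s_i\in S$ and $1\leq a_i<q$. Its factors are called \emph{syllables}. It is \emph{reduced} if any two syllables with the same letter $s$ are separated by a letter that does not commute with $s$. This condition does not involve the exponents. A \emph{swap} exchanges two consecutive syllables with distinct commuting letters.

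The normal form theorem \cite{Gre} holds in $\Gamma$ and in $W$. It says that the reduced words are exactly the shortest representatives of group elements, and that two reduced words represent the same element if and only if they differ by swaps. We will use the following consequence, and its analogue for multiplication on the left.
\begin{itemize}
\item[(N)] If $u$ is shortest in $u\langle s\rangle$, then a reduced word for $u$ followed by $s^a$, $1\leq a<q$, is reduced.
\end{itemize}
Indeed, otherwise an $s$-syllable of $u$ could be swapped to the end and cancelled.

\subsection{Folding map and apartments}

The \emph{folding map} $\pi:\Gamma\to W$ is defined on reduced words by
\[
\pi(s_1^{a_1}\cdots s_n^{a_n})=\bar s_1\cdots\bar s_n .
\]
A \emph{labelling} is a function $\omega$ from the set of walls to $\{1,\dots,q-1\}$. A reduced word $\bar s_1\cdots\bar s_n$ crosses $n$ distinct walls $M_1,\dots,M_n$, where $M_i$ is the wall of $\bar s_1\cdots\bar s_i\cdots\bar s_1$. We define $\iota_\omega:W\to\Gamma$ by
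\[
\iota_\omega(\bar s_1\cdots\bar s_n)=s_1^{\omega(M_1)}\cdots s_n^{\omega(M_n)} .
\]
Swapping two letters swaps the corresponding walls, so both maps are well defined.

\begin{lem}\label{fold}
\begin{enumerate}[i)]
\item The maps $\pi$ and $\iota_\omega$ preserve $|\cdot|$, send geodesic rays from $1$ to geodesic rays from $1$, and extend continuously to the boundaries. Moreover
\[
\pi\circ\iota_\omega=\mathrm{id},\qquad \pi(x\Gamma(s))\subset\pi(x)W(s),\qquad \iota_\omega(W(s))\subset\Gamma(s).
\]
\item If $|w|=n$, then $\#\pi^{-1}(w)=(q-1)^n$. If the labels of the walls are independent and uniformly distributed, then $\iota_\omega(w)$ is uniformly distributed on $\pi^{-1}(w)$.
\item One has $\bg=\bigcup_\omega\iota_\omega(\bw)$, and $\bg$ is arcwise connected.
\end{enumerate}
\end{lem}

\begin{proof}
i) Both maps preserve reduced words and their letters. By (N), we have $\pi(x\langle s\rangle)\subset\pi(x)\langle\bar s\rangle$ and $\iota_\omega(w\langle\bar s\rangle)\subset\iota_\omega(w)\langle s\rangle$. This gives the two inclusions and shows that both maps are $1$-Lipschitz. As they preserve $|\cdot|$, they do not decrease Gromov products, so they extend continuously.

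ii) Fix a reduced word $\bar s_1\cdots\bar s_n$ for $w$. After swaps, each element of $\pi^{-1}(w)$ takes the form $s_1^{a_1}\cdots s_n^{a_n}$. The exponents are unique, because swaps preserve the order of the syllables with a given letter. Since $M_1,\dots,M_n$ are distinct, both assertions follow.

iii) A ray from $1$ in $\Gamma$ is an infinite reduced word. Its fold crosses distinct walls, which we may label by the exponents of the word. This proves the equality.

Now choose a geodesic line through $1$ in $W$, with ends $\xi_+$ and $\xi_-$. Its two halves cross disjoint sets of walls. Given $\omega_+$ and $\omega_-$, let $\omega$ agree with $\omega_\pm$ on the walls crossed by the half going to $\xi_\pm$. Then $\iota_\omega(\xi_\pm)=\iota_{\omega_\pm}(\xi_\pm)$. So the sphere $\iota_\omega(\bw)$ meets both spheres $\iota_{\omega_\pm}(\bw)$, and $\bg$ is arcwise connected.
\end{proof}

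\subsection{Dials}

Let $H_s$ be the set of elements of $\Gamma$ that have no reduced word beginning with a power of $s$. By (N), $\Gamma$ is the disjoint union of the sets $s^aH_s$, $0\leq a<q$. The translates $xH_s$ are called \emph{dials}.

\begin{lem}\label{dial}
Let $x\in\Gamma$, $s\in S$, $B=\partial(xH_s)$ and $r=xsx^{-1}$.
\begin{enumerate}[i)]
\item The dial $xH_s$ is convex, and every edge leaving it has both ends in $x\Gamma(s)$.
\item One has $\Fr B\subset\partial(x\Gamma(s))$. There is a continuous retraction $f:\bg\to B$ with $f(z)\in\langle r\rangle z$ for all $z$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $x=1$.

i) Consider an edge from $h\in H_s$ to $h'\notin H_s$. Write $h=ut^a$ and $h'=ut^b$, with $t\in S$ and $u$ shortest in $u\langle t\rangle$. By (N), these expressions give reduced words once zero powers are omitted. In the word for $h'$, some $s$-syllable can be swapped to the front. It is not a syllable of $u$, since $h\in H_s$, so it is $t^b$. Thus $t=s$ and $u\in\Gamma(s)$. Hence $h,h'\in\Gamma(s)$ and $h'\in\langle s\rangle h$.

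Translating by powers of $s$, we see that the map $s^ah\mapsto h$ (for $h\in H_s$) collapses every edge between two different sets $s^aH_s$. It sends the other edges to edges. So it strictly shortens any path that has both ends in $H_s$ and leaves $H_s$. This proves convexity.

ii) The closed sets $s^aB$ cover $\bg$. Suppose that $z$ belongs to two of them, and take sequences converging to $z$ in the two dials. By i), geodesics joining corresponding terms contain vertices of $\Gamma(s)$, and these vertices converge to $z$. So $z\in\partial\Gamma(s)$ and $sz=z$. This proves the inclusion. It also shows that the maps $s^{-a}:s^aB\to B$ agree on overlaps, so together they define $f$.
\end{proof}

\begin{lem}\label{small}
For every $z\in\bg$ and $\epsilon>0$, there is a dial whose limit set $B$ satisfies
\[
z\in\Int B,\qquad \diam B<\epsilon,\qquad \pi(z)\notin\pi(\Fr B).
\]
\end{lem}

\begin{proof}
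Let $x_n=s_1^{a_1}\cdots s_n^{a_n}$ be a geodesic ray converging to $z$, and set $B_n=\partial(x_nH_{s_n})$. Since the words are reduced, $x_nH_{s_n}$ contains $x_m$ for all $m\geq n$, and does not contain $1$. In particular $z\in B_n$.

Let $M_1,M_2,\dots$ be the walls crossed by the folded ray. For $w\in\pi(x_n)W(s_n)$, the tile $wD$ has a facet in $M_n$. Since the $M_n$ are distinct, a given $w$ lies in only finitely many of these cosets. By Lemmas~\ref{dial} and~\ref{fold},
\[
d_c(1,x_nH_{s_n})\ \geq\ d_c(1,x_n\Gamma(s_n))\ \geq\ d_c(1,\pi(x_n)W(s_n))\ \longrightarrow\ +\infty .
\]
Dials are convex, so $\diam B_n\to0$. By the same lemmas, $\pi(\Fr B_n)$ is contained in the mirror of $M_n$. Only finitely many mirrors contain $\pi(z)$. So for large $n$ we have $\pi(z)\notin\pi(\Fr B_n)$, and hence $z\in\Int B_n$.
\end{proof}

\begin{coro}\label{light}
For every $d_0>0$ there is $\delta>0$ such that every curve $\gamma\subset\bg$ with $\diam\gamma\geq d_0$ satisfies $\diam\pi(\gamma)\geq\delta$.
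\end{coro}

\begin{proof}
Otherwise there are curves $\gamma_j$ with $\diam\gamma_j\geq d_0$, $\diam\pi(\gamma_j)\to0$, and $\gamma_j(0)$ converging to some $z$. Take $B$ from Lemma~\ref{small} with $\epsilon=d_0$. For large $j$ the curve $\gamma_j$ starts in $B$ and leaves it, so it meets $\Fr B$. Thus $\pi(z)$ lies in the compact set $\pi(\Fr B)$, a contradiction.
\end{proof}

\section{Curves that meet all the walls of a chamber}\label{seccurves}

In this section we prove the geometric statements behind the second and fourth inequalities of \eqref{chain}. Precisely, $\C^A$ is the family of curves in $\bw$ that meet $\partial W(s)$ for every $s\in S$. Likewise, $\C$ is the family of curves in $\bg$ that meet $\partial\Gamma(s)$ for every $s\in S$. By Lemma~\ref{fold},
\begin{equation}\label{lift}
\iota_\omega(\theta)\in\C\quad\text{for every }\theta\in\C^A\text{ and every labelling }\omega .
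\end{equation}

\subsection{Curves in the apartment}

Let $T$ be the simplex of Theorem~\ref{main}. As in \cite[Section 10]{Cla}, we view it as a fundamental chamber in $D$ for the symmetry group of $D$. The reflection in a facet of $T$ is either a symmetry of $D$ or the reflection in a facet of $D$. These reflections generate a discrete group $W_T$ with fundamental chamber $T$. It contains $W$ and preserves the tiling by copies of $D$. In particular it acts on the Cayley graph of $W$, and so by bi-Lipschitz maps on $\bw$.

\begin{prop}\label{cross}
For every $\delta>0$ there is a finite set $F\subset W_T$ such that, for every $\gamma\in\F_\delta^A$, the set $F\gamma$ contains a curve of $\C^A$.
\end{prop}

\begin{proof}
Choose $a,b\in\gamma$ at distance at least $\delta$. The hyperbolic line $(a,b)$ contains a segment $I$ of length greater than $2\diam T$ that lies in a compact set depending only on $\delta$. Let $R$ be the set of reflections of $W_T$ whose hyperplanes meet $I$. For fixed $\delta$ there are only finitely many possible sets $R$, all of them finite. Each of these hyperplanes either contains $(a,b)$ or separates $a$ from $b$. So every element of $R$ fixes a point of $\gamma$.

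We claim that $R$ generates $W_T$. Perturb $I$ to a segment $I'$ in general position, still longer than $2\diam T$, that meets no new hyperplane. It passes successively through simplices
\[
uT,\quad ut_1T,\quad\dots,\quad ut_1\cdots t_lT,
\]
where $u\in W_T$ and the $t_j$ are reflections in facets of $T$. The reflections in the hyperplanes it crosses are the elements $ut_1\cdots t_j\cdots t_1u^{-1}$. They belong to $R$ and generate $u\langle t_1,\dots,t_l\rangle u^{-1}$. If some facet of $T$ were missing from the list $t_1,\dots,t_l$, then every $t_j$ would fix the opposite vertex. All our simplices would then share a vertex, and $I'$ would have length at most $2\diam T$. So every facet occurs, which proves the claim.

Hence there is $L$, depending only on $\delta$, such that every $\bar s$ is a product of at most $L$ elements of $R$. Let $F_R$ be the set of all products of at most $L$ elements of $R$. By Lemma~\ref{glue}, $F_R\gamma$ is path connected. For each $s$ it contains $a$ and $\bar sa$, so it meets the mirror of $\bar s$. It therefore contains a curve of $\C^A$. Take for $F$ the union of the finitely many sets $F_R$.
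\end{proof}

\subsection{Curves in the building}

\begin{prop}\label{follow}
For every curve $\eta$ in $\bg$ and every $\epsilon>0$, there is a finite set $F\subset\Gamma$ such that, for every $\gamma\in\C$, the set $F\gamma$ contains a curve of $\U_\epsilon(\eta)$.
\end{prop}

\begin{proof}
By Lemma~\ref{small} and compactness, there are times $0=t_0<\dots<t_l=1$ and limit sets of dials $B_1,\dots,B_l$ with
\[
\eta([t_{i-1},t_i])\subset\Int B_i,\qquad\diam B_i<\epsilon .
\]
Let $r_i$ and $f_i:\bg\to B_i$ be given by Lemma~\ref{dial}. Put $B_0=B_{l+1}=\bg$. For $0\leq i\leq l$, the open set $O_i=\Int B_i\cap\Int B_{i+1}$ contains $\eta(t_i)$, so it is non-empty.

The non-elementary hyperbolic group $\Gamma$ acts minimally on its boundary. So the translates of each $O_i$ cover $\bg$. By compactness there is $L$ such that, with $F_0=\{g\in\Gamma:|g|\leq L\}$, the set $F_0z$ meets every $O_i$ for every $z\in\bg$.

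Now let $\gamma\in\C$. Each generator $s^a$ fixes a point of $\gamma$, so $F_0\gamma$ is path connected by Lemma~\ref{glue}. Choose points $z_i\in O_i\cap F_0\gamma$ and paths $\theta_i:[t_{i-1},t_i]\to F_0\gamma$ from $z_{i-1}$ to $z_i$. Both endpoints are in $B_i$, so $f_i\circ\theta_i$ also joins them. This new path lies in $B_i\cap\langle r_i\rangle F_0\gamma$. The concatenation of the paths $f_i\circ\theta_i$ therefore belongs to $\U_\epsilon(\eta)$. It is contained in $F\gamma$, where $F=\bigcup_i\langle r_i\rangle F_0$ is finite and independent of $\gamma$.
\end{proof}

\section{Modulus in the building and modulus in an apartment}\label{seccomp}

In this section we compare the two moduli, for arbitrary curve families.

\subsection{Choice of covers}

For $x$ in $\Gamma$ or in $W$, the \emph{shadow} $v_x$ is the set of endpoints of the geodesic rays from $1$ that pass through $x$. Given $k\geq0$, set
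\[
n=\lfloor k\log2/\alpha\rfloor,\qquad m_k=(q-1)^n .
\]
Then $e^{-\alpha n}$ is comparable to $2^{-k}$. We cover each of the two boundaries by the shadows $v_x$ with $|x|=n$, indexed by $x$.

These covers are regular. Indeed, two points of $v_x$ have Gromov product at least $n-O(1)$, which bounds the diameters. If $v_x$ and $v_y$ meet the same $2^{-k}$-ball, then two rays through $x$ and $y$ have endpoints with Gromov product at least $n-O(1)$. By hyperbolicity $d_c(x,y)=O(1)$, so boundedly many shadows meet the ball.

From now on, $\Mod_p$ and $\md_p$ denote the moduli for these covers of $\bg$ and $\bw$. By Lemma~\ref{fold}, we have $\iota_\omega(v_w)\subset v_{\iota_\omega(w)}$.

\subsection{The comparison}

\begin{prop}\label{compare}
Let $\F$ be a curve family in $\bg$ and $\E$ a curve family in $\bw$.
\begin{enumerate}[i)]
\item If $\pi(\gamma)\in\E$ for all $\gamma\in\F$, then $\Mod_p(\F)\leq m_k\md_p(\E)$.
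\item If $\iota_\omega(\theta)\in\F$ for all $\theta\in\E$ and all $\omega$, then $m_k\md_p(\E)\lesssim\Mod_p(\F)$.
\end{enumerate}
\end{prop}

\begin{proof}
In this proof $x,y\in\Gamma$ and $w\in W$ have length $n$.

i) Let $\sigma$ be admissible for $\E$ and put $\rho=\sigma\circ\pi$. Then $M_p(\rho)=m_kM_p(\sigma)$. Let $\gamma\in\F$, and suppose that $v_w$ contains $\pi(z)$ for some $z\in\gamma$. By Lemma~\ref{fold}, $z=\iota_\omega(\pi(z))$ for some $\omega$, so $z\in v_{\iota_\omega(w)}$. Thus every $w$ counted in $L_\sigma(\pi(\gamma))$ has a preimage counted in $L_\rho(\gamma)$. Hence $\rho$ is admissible for $\F$.

ii) Let $\rho$ be admissible for $\F$ and put
\[
\rho^+(y)=\sum_{v_x\cap v_y\neq\emptyset}\rho(x),\qquad \sigma(w)=\frac1{m_k}\sum_{y\in\pi^{-1}(w)}\rho^+(y).
\]
Each shadow meets boundedly many others, so $M_p(\rho^+)\lesssim M_p(\rho)$. By Jensen's inequality, $m_kM_p(\sigma)\leq M_p(\rho^+)$. It remains to check that $\sigma$ is admissible for $\E$.

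Let $\theta\in\E$ and let $\omega$ be a labelling. The shadows $v_{\iota_\omega(w)}$ with $v_w\cap\theta\neq\emptyset$ cover $\iota_\omega(\theta)$. Therefore
\[
1\leq L_\rho(\iota_\omega(\theta))\leq\sum_{v_w\cap\theta\neq\emptyset}\rho^+(\iota_\omega(w)).
\]
Now average over $\omega$; only finitely many walls are involved. By Lemma~\ref{fold} ii), the mean of $\rho^+(\iota_\omega(w))$ is $\sigma(w)$. So $L_\sigma(\theta)\geq1$.
\end{proof}

\section{Buildings with boundary satisfying the CLP}\label{secend}

\begin{proof}[Proof of Theorem \ref{main}]
By quasi-Moebius invariance it is enough to treat $\bg$, which is arcwise connected by Lemma~\ref{fold}. We check the hypotheses of Theorem~\ref{crit} for an arbitrary $d_0\in(0,\diam\bg)$. By Lemma~\ref{transfer}, we may use the covers by shadows.

Let $\delta$ be given by Corollary~\ref{light}. For any curve $\eta$ and any $\epsilon>0$, we have
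\begin{align*}
\Mod_p(\F_0)&\leq m_k\md_p(\F_\delta^A)&&\text{by Corollary \ref{light} and Proposition \ref{compare} i),}\\
&\lesssim m_k\md_p(\C^A)&&\text{by Proposition \ref{cross} and Lemma \ref{transfer},}\\
&\lesssim\Mod_p(\C)&&\text{by \eqref{lift} and Proposition \ref{compare} ii),}\\
&\lesssim\Mod_p(\U_\epsilon(\eta))&&\text{by Proposition \ref{follow} and Lemma \ref{transfer}.}
\end{align*}
The total constant has the form $C^p$, so it is bounded for $p\in[1,p_0]$. This proves b).

For a), choose $\eta$ of diameter greater than $d_0$, and $\epsilon$ so small that $\U_\epsilon(\eta)\subset\F_0$. The family $\C^A$ is non-empty, so $\md_1(\C^A)\geq1$. The last two inequalities above, with $p=1$, then give $m_k\lesssim\Mod_1(\F_0)$. Since $q\geq3$, we have $m_k\to+\infty$. This proves a), and $\bg$ satisfies the CLP.

Finally, the right-angled dodecahedron and $120$-cell are regular polytopes. For each of them, a simplex of the barycentric subdivision is a fundamental chamber of the symmetry group, so the hypothesis on $D$ holds.
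\end{proof}

\begin{rem}
When $\U_\epsilon(\eta)\subset\F_0$, the chain \eqref{chain} closes up and its five terms are comparable. For these buildings, this also recovers the comparison of \cite[Theorem 9.1]{Cla} between the modulus of large curves in the building and in an apartment.
\end{rem}

\end{document}
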